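\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Metric $q$-Core within Factors $1+\sqrt2$ and $3$\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{$q$-core} of committee selection in a metric space, where the cost of an agent is her distance to the $q$-th closest committee member. A $(1+\sqrt2)$-approximation has been known for $q=1$ since 2019, but the best general factor for larger $q$ was $5$. We give a deterministic polynomial-time algorithm that achieves $1+\sqrt2$ for every given $q$. We also show that the spatial expanding approvals rule achieves factor $3$ for all $q$ at once. Both factors are optimal among rules that only compare agent--candidate distances, the first for every odd $q$. Finally, we exhibit an instance with twenty agents in which no committee beats $(3+\sqrt5)/2\approx2.618$ for all $q$ at once. Hence $1+\sqrt2$ is attainable for each $q$ separately, but no rule attains it for all $q$ together. The upper bounds hold under both the Hare and the Droop quota.
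\end{abstract}

\section{Introduction}\label{sec:intro}

In metric committee selection, $n$ agents and $m$ candidates lie in a common metric space, and $k$ candidates must be chosen to represent the agents. The model covers centroid clustering, facility location, and spatial elections. Its standard notion of proportionality is the \emph{core}: a group forming a $t/k$ fraction of the population should not be able to name $t$ candidates that all of its members prefer to the committee. Chen, Fain, Lyu, and Munagala~\cite{chen} studied this notion for agents who care about their closest committee member. They showed that the core can be empty, and that their \emph{Greedy Capture} algorithm prevents every such group from improving by a factor above $1+\sqrt2$.

A member of the public who is represented by a panel may want several panelists close to her, and the client of a facility may need backups. These preferences are described by the \emph{$q$-cost}, the distance to the $q$-th closest committee member~\cite{csv,ekmps}. The resulting \emph{$q$-core} was introduced by Ebadian and Micha~\cite{em}. There are two versions of the approximation problem. In the first, $q$ is given to the rule. In the second, one committee has to work for all $q\le k$ simultaneously.

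Ebadian and Micha obtained factor $6$ for all $q$ in the setting of sortition, where the candidates are the agents. Kellerhals and Peters~\cite{kp} obtained factor $5$ for all $q$ and arbitrary candidate sets. To our knowledge, $5$ has remained the best bound for general instances with $q\ge2$, even when $q$ is given. This leaves a basic question: \emph{does the factor $1+\sqrt2$ extend from $q=1$ to larger $q$?} We answer it for both versions of the problem. It does extend when $q$ is given, and it does not extend to all $q$ simultaneously.

The obstacle lies in the shape of a deviation. For $q=1$, a deviating group always contains a subgroup that deviates to a single candidate, and any two members of this subgroup are close to each other. For $q\ge2$, the members may use overlapping $q$-subsets of a large set $T$ of candidates. The group need not split, its members can be very far apart, and their costs can have different orders of magnitude. Moreover, the most popular candidates in $T$ may already be on the committee. An argument that examines one popular candidate gets little out of such a deviation. Our proofs account for all of $T$ and examine each of its candidates at a different radius.

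\subsection{Results and Technical Overview}\label{subsec:results}

Call a rule \emph{comparison-based} if it uses only the relative order of the $nm$ agent--candidate distances. Greedy Capture, the spatial expanding approvals rule, and our new algorithm are all of this kind. Table~\ref{tab:results} summarizes the results.

\begin{table}[H]
\centering
\begin{tabular}{lll}
\toprule
 & $q$ given & all $q$ simultaneously\\
\midrule
Previous upper bound~\cite{kp} & $5$ (for $q\ge2$) & $5$\\
New upper bound & $1+\sqrt2$ (Theorem~\ref{thm:given}) & $3$ (Theorem~\ref{thm:all})\\
Lower bound, comparison-based & $1+\sqrt2$, odd $q$ (Theorem~\ref{thm:cmp-given}) & $3$ (Theorem~\ref{thm:cmp-all})\\
Lower bound, any rule & $2$, odd $q$ (Remark~\ref{rem:two}) & $(3+\sqrt5)/2$ (Theorem~\ref{thm:golden})\\
\bottomrule
\end{tabular}
\caption{Approximation factors for the $q$-core in general metric spaces. Both new upper bounds are achieved by deterministic, polynomial-time, comparison-based rules.}
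\label{tab:results}
\end{table}

In both algorithms, each agent has one unit of money, all candidates have the same price $\lambda$, and a common radius grows around the agents. An agent may pay only for candidates within the current radius.

When $q$ is given, an agent with balance $b_i$ and $u_i<q$ selected candidates in range offers
\[
    \frac{b_i}{q-u_i}
\]
for each further candidate in range. This offer comes from Ai's polynomial-time algorithm for \emph{full justified representation} (FJR) in approval elections~\cite{ai}, as does the use of a matrix that mixes past payments with current offers. FJR at a fixed radius is not enough here. It finds a well-served member somewhere in the deviating group, and she may be far from all members whose costs are comparable to that radius.

We therefore prove a local statement (Lemma~\ref{lem:local}). Every sufficiently large group has members $i$ and $j$ who use a common candidate of $T$, such that the cost of $j$ for the committee is at most the cost of $i$ for $T$. In its proof, each row and each column of the matrix is evaluated at its own radius. To make these evaluations consistent, the algorithm bounds payments from below as well as from above: an agent must pay at least what she offered for the same candidate at the end of the previous round. The factor $1+\sqrt2$ then follows from the triangle inequality, as it does for $q=1$.

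For all $q$ simultaneously, we use the existing spatial expanding approvals rule~\cite{almv}, in which agents offer their entire balances. Here the division by the number of missing candidates takes place only in the analysis. It turns out to cancel exactly the number of nearby candidates outside $T$ on which the deviating agents can have spent money.

The lower bound $(3+\sqrt5)/2$ uses four nested levels of groups whose radii are successive powers of the golden ratio. It does not depend on any computational or informational restriction. The exact optimal factors for unrestricted rules remain open, as they do for $q=1$.

Sections~\ref{sec:algorithms} and~\ref{sec:complexity} describe the algorithms and their running times. Section~\ref{sec:proofs} proves the upper bounds and Section~\ref{sec:lower} the lower bounds.

\subsection{Related work}\label{subsec:related}

\paragraph{The case $q=1$.}
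Chen et al.~\cite{chen} proved the upper bound $1+\sqrt2$ and a lower bound of $2$. Micha and Shah~\cite{ms} studied particular metric spaces. Cookson, Deltl, and Oh recently raised the general lower bound above $2$~\cite{cdo1} and showed that factor $2$ is attainable when every agent is a candidate~\cite{cdo2}. We do not improve the upper bound for $q=1$. Any improvement of Theorem~\ref{thm:given} that holds for every $q$ would do so.

\paragraph{The $q$-core and expanding approvals.}
Aziz, Lee, Morota Chu, and Vollen~\cite{almv} adapted the expanding approvals rule of Aziz and Lee~\cite{al} to metric spaces. Kellerhals and Peters~\cite{kp} derived their factor $5$ from a metric form of proportional justified representation, which this rule satisfies. Like their analysis and that of Ebadian and Micha~\cite{em}, ours considers the agent of largest cost among agents whose $q$ closest candidates in $T$ overlap. For sortition, Kellerhals and Peters also obtain a factor of about $3.56$. The sortition results require every agent to be selected with equal probability, which we do not require. When only the agents' individual rankings are known, constant factors are due to Kalayci, Kempe, and Kher~\cite{kkk} for $q=1$ and to Kellerhals and Peters~\cite{kp2} for all $q$. A comparison-based rule has more information, since it can compare distances of different agents.

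\paragraph{Full representation in approval elections.}
FJR was introduced by Peters, Pierczy\'nski, and Skowron~\cite{pps}. Polynomial-time rules were found independently by Ai~\cite{ai} and by Frank and Peters~\cite{fp}. The monotonicity of offers in Lemma~\ref{lem:offers} and the row bound in Lemma~\ref{lem:row} are Ai's arguments, adapted to approval sets that grow over time. Kalayci, Liu, and Kempe~\cite{klk} showed that priceable rules satisfy the weaker axiom of \emph{full proportional justified representation}, which counts the committee members approved by anyone in a group. The proof of Theorem~\ref{thm:all} can be read as a local, metric counterpart of their result. All proofs below are self-contained.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Instance and committee]
An \emph{instance} consists of a set $N$ of $n\ge1$ agents, a set $C$ of $m$ candidates, a pseudometric $d$ on $N\cup C$, and an integer $k$ with $1\le k\le m$. A \emph{committee} is a set $W\subseteq C$ of size $k$.
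\end{definition}

Several candidates may share a location, but each candidate can be chosen only once.

\begin{definition}[$q$-cost]
For an agent $i$, a set $X\subseteq C$, and an integer $1\le q\le|X|$, the \emph{$q$-cost} $d^q(i,X)$ is the $q$-th smallest of the distances $d(i,c)$ with $c\in X$.
\end{definition}

The triangle inequality gives
\begin{equation}\label{eq:lipschitz}
    d^q(i,X)\le d(i,j)+d^q(j,X)\qquad(i,j\in N).
\end{equation}

\begin{definition}[Approximate $q$-core]\label{def:core}
Let $1\le q\le k$ and $\alpha\ge1$. A pair $(S,T)$ with $\varnothing\ne S\subseteq N$, $T\subseteq C$, and $|T|\ge q$ is an \emph{$(\alpha,q)$-improvement} on a committee $W$ if
\[
    \alpha\, d^q(i,T)<d^q(i,W)\qquad\text{for every }i\in S.
\]
The committee is in the \emph{$\alpha$-$q$-core} if no such improvement satisfies $|S|\ge|T|\,n/k$. It is in the \emph{Droop $\alpha$-$q$-core} if none satisfies $|S|>|T|\,n/(k+1)$.
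\end{definition}

The first condition uses the Hare quota and is the definition in~\cite{em,kp}. The Droop condition implies it. We treat both at once through the prices
\[
    \lambda_H:=\frac nk,\qquad \lambda_D:=\frac{n+1/k}{k+1},
\]
each of which is strictly larger than $n/(k+1)$.

\begin{observation}\label{obs:droop}
If $S\subseteq N$ and $|S|>|T|\,n/(k+1)$, then $|S|\ge\lambda_D|T|$.
\end{observation}

\begin{proof}
Since $|S|\le n$, we have $|T|\le k$. By integrality, $(k+1)|S|\ge n|T|+1\ge(n+1/k)|T|$.
\end{proof}

For an algorithm run with price $\lambda\in\{\lambda_H,\lambda_D\}$, it therefore suffices to show that every $(\alpha,q)$-improvement satisfies $|S|<\lambda|T|$.

\begin{definition}[Comparison-based rule]
A rule is \emph{comparison-based} if its output depends on $d$ only through the weak order that the distances $d(i,c)$ induce on $N\times C$.
\end{definition}

\paragraph{Notation for a deviation.}
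Given $q$ and a pair $(S,T)$ with $|T|\ge q$, fix for each $i\in S$ a set $T_i$ of $q$ candidates of $T$ that are closest to $i$. Write
\[
    r_i:=d^q(i,T),\qquad S_c:=\{i\in S:c\in T_i\},\qquad t_c:=\max_{i\in S_c}r_i,
\]
where $t_c$ is defined when $S_c\ne\varnothing$. Two agents $i,j\in S$, possibly equal, are \emph{linked} if $T_i\cap T_j\ne\varnothing$. Linked agents satisfy
\begin{equation}\label{eq:linked}
    d(i,j)\le r_i+r_j.
\end{equation}

\section{Construction of the Algorithms}\label{sec:algorithms}

\subsection{Rounds, balances, and payments}

Fix a price $\lambda\in\{\lambda_H,\lambda_D\}$ and orders of the agents and of the candidates. Both algorithms have one \emph{round} for each distinct agent--candidate distance, in increasing order. We name a round by its radius $t$. In particular, every $r_i$ and every $t_c$ names a round.

The algorithms maintain a set $P$ of purchased candidates, initially empty, and a balance $b_i$ for each agent, initially $1$. When a candidate $c$ is bought in round $t$, agent $i$ pays $x_{ic}\ge0$ out of her balance, where
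\[
    \sum_{i\in N}x_{ic}=\lambda,\qquad x_{ic}=0\ \text{ if }d(i,c)>t.
\]
Balances never become negative. Hence $\lambda|P|\le n<(k+1)\lambda$, so at most $k$ candidates are bought. After the last round, the first $k-|P|$ unpurchased candidates are added to $P$ to form $W$.

\subsection{Offering the whole balance}

The first algorithm does not know $q$. With $\lambda=\lambda_H$, it is the spatial expanding approvals rule~\cite{almv,kp}. Its guarantee holds for every way of making the choices in the loop. For definiteness, take the first eligible candidate and charge the agents in order, each as much as possible.

\begin{algorithm}[H]
\caption{Spatial expanding approvals}\label{alg:all}
\begin{algorithmic}[1]
\State $P\gets\varnothing$ and $b_i\gets1$ for all $i\in N$
\For{each radius $t$ in increasing order}
  \While{some $c\in C\setminus P$ has $\sum_{i:\,d(i,c)\le t}b_i\ge\lambda$}
    \State collect a total of $\lambda$ from the balances of the agents within distance $t$ of $c$
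    \State $P\gets P\cup\{c\}$
  \EndWhile
\EndFor
\State \Return $P$, completed to size $k$
\end{algorithmic}
\end{algorithm}

\subsection{Gap offers and two-sided charging}

The second algorithm receives $q$. At any moment of round $t$, let
\[
    u_i:=|\{c\in P:d(i,c)\le t\}|.
\]
Agent $i$ is \emph{active} if $u_i<q$. In that case her \emph{offer} is
\[
    a_i:=\frac{b_i}{q-u_i}.
\]
The \emph{supporters} of $c\in C\setminus P$ are the active agents within distance $t$ of $c$. We denote this set by $V(c)$ and call $\sum_{i\in V(c)}a_i$ the \emph{bid} for $c$. These quantities are recomputed whenever $t$ or $P$ changes. A round ends when all bids are below $\lambda$, and each active agent then records her offer as $e_i$.

Suppose that $c$ is bought in round $t$. The \emph{floor} of a supporter $i\in V(c)$ is
\[
    f_i:=\begin{cases} e_i&\text{if }d(i,c)<t,\\ 0&\text{if }d(i,c)=t.\end{cases}
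\]
Thus $f_i$ is what she contributed to the bid for $c$ at the end of the previous round. Only supporters pay, and their payments satisfy
\begin{equation}\label{eq:charge}
    f_i\le x_{ic}\le a_i\quad(i\in V(c)),\qquad \sum_{i\in V(c)}x_{ic}=\lambda.
\end{equation}
To find such payments, start from the floors and raise the payments one at a time, in the order of the agents and each up to $a_i$, until the sum is $\lambda$. Lemma~\ref{lem:offers} shows that this always succeeds.

\subsection{Complete algorithm}

\begin{algorithm}[H]
\caption{Expanding approvals with gap offers, for a given $q$}\label{alg:given}
\begin{algorithmic}[1]
\State $P\gets\varnothing$, and $b_i\gets1$, $e_i\gets0$ for all $i\in N$
\For{each radius $t$ in increasing order}
  \While{some $c\in C\setminus P$ has $\sum_{i\in V(c)}a_i\ge\lambda$}
    \State let $c$ be the first such candidate and compute payments satisfying \eqref{eq:charge}
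    \State $b_i\gets b_i-x_{ic}$ for all $i\in V(c)$
    \State $P\gets P\cup\{c\}$
  \EndWhile
  \State $e_i\gets a_i$ for every active agent $i$
\EndFor
\State \Return $P$, completed to size $k$
\end{algorithmic}
\end{algorithm}

\paragraph{Running example.}
Let $0<s<1$ and $k=2$. On the real line, place agents $1$ and $2$ at $-1$ and $1$. Place candidates $p_1$ and $p_2$ at $-1-s$ and $1+s$, and two candidates $o,o'$ at $0$. The radii are $s$, $1$, and $2+s$. Take $\lambda=\lambda_H=1$.

In Algorithm~\ref{alg:all}, each agent $i$ buys $p_i$ in round $s$. Both agents have $1$-cost $s$ and $2$-cost $2+s$. In Algorithm~\ref{alg:given} with $q=2$, each agent offers only $1/2$, so nothing is bought in round $s$. In round $1$, the agents share the price of $o$. Their offers remain $1/2$, and they buy $o'$ as well. Both now have $2$-cost $1$, but their $1$-cost has risen to $1$.

\section{Complexity}\label{sec:complexity}

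There are at most $nm$ rounds and at most $k$ purchases. The loop condition is therefore evaluated at most $nm+k$ times. Each evaluation, together with the purchase that may follow it, takes $O(nm)$ arithmetic operations and comparisons. Both algorithms thus use $O(n^2m^2)$ operations. Distances are only compared with one another, so both are comparison-based.

The numbers stay short, by the same argument as in~\cite{ai}. Put $K:=k(k+1)$, so that $K\lambda$ is an integer. In Algorithm~\ref{alg:all}, all balances are integer multiples of $1/K$. In Algorithm~\ref{alg:given}, all balances after $p$ purchases are integer multiples of $1/(K(q!)^p)$. Indeed, if this holds up to $p$ purchases, then all offers and floors computed so far are multiples of $1/(K(q!)^{p+1})$, because $q-u_i$ divides $q!$. The next payments are integer combinations of these numbers and $\lambda$. Since $p\le k$ and all amounts of money are at most $n$, each has $O(kq\log(q+1)+\log n)$ bits. Both algorithms run in polynomial time.

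\section{Proofs of the core guarantees}\label{sec:proofs}

\paragraph{Proof map.}
Both proofs distribute the initial money of a deviating group $S$ over the candidates in $T$, in such a way that no candidate receives more than $\lambda$ and some candidate receives less. This gives $|S|<\lambda|T|$. For Algorithm~\ref{alg:given}, we first show that offers only increase and that each agent can distribute at least one unit over $T_i$. We then prove the local representation lemma and deduce the factor $1+\sqrt2$. The proof for Algorithm~\ref{alg:all} does not use these lemmas.

\subsection{Accounting lemmas}

\begin{lemma}\label{lem:offers}
In Algorithm~\ref{alg:given}, payments satisfying \eqref{eq:charge} exist at every purchase, and balances remain nonnegative. An inactive agent stays inactive. While an agent is active, her offer never decreases, and it is at least as large as each payment she has made.
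\end{lemma}

\begin{proof}
Both $t$ and $P$ only grow, so $u_i$ never decreases and inactive agents stay inactive. We prove the other statements by induction over the changes of $t$ and $P$.

When $t$ grows, $b_i\ge0$ is unchanged and $q-u_i$ does not increase. So the offer of an agent who remains active does not decrease.

Now consider the purchase of a candidate $c$. In the first round, all floors are zero. In a later round, every $i\in V(c)$ with $d(i,c)<t$ was already a supporter of $c$ at the end of the previous round, with offer $e_i$. The bid for $c$ was below $\lambda$ at that moment, and $e_i\le a_i$ by induction. In either case,
\[
    f_i\le a_i\quad(i\in V(c)),\qquad \sum_{i\in V(c)}f_i<\lambda\le\sum_{i\in V(c)}a_i,
\]
so \eqref{eq:charge} has a solution. Since $x_{ic}\le a_i\le b_i$, balances remain nonnegative.

The offer of an active agent outside $V(c)$ does not change. If $i\in V(c)$ remains active and had $g=q-u_i\ge2$ before the purchase, her new offer is
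\[
    \frac{b_i-x_{ic}}{g-1}\ge\frac{ga_i-a_i}{g-1}=a_i.
\]
Finally, each payment is at most the payer's offer at that time, and hence at most her later offers.
\end{proof}

\begin{lemma}[Row bound]\label{lem:row}
Suppose that agent $i$ is active at the end of round $t$ of Algorithm~\ref{alg:given}. Let $X$ be a set of $q$ candidates within distance $t$ of $i$. With $P$ and $a_i$ taken at that moment,
\[
    \sum_{c\in X\cap P}x_{ic}+|X\setminus P|\,a_i\ge1.
\]
\end{lemma}

\begin{proof}
Let $U$ be the set of the $u_i$ purchased candidates within distance $t$ of $i$. It contains $X\cap P$, and $i$ has paid only for members of $U$. By Lemma~\ref{lem:offers}, each of her payments is at most $a_i$. Therefore
\[
    1=b_i+\sum_{c\in U}x_{ic}
    \le(q-u_i)a_i+\sum_{c\in X\cap P}x_{ic}+\bigl(u_i-|X\cap P|\bigr)a_i.
\]
The coefficient of $a_i$ on the right is $q-|X\cap P|=|X\setminus P|$.
\end{proof}

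\subsection{The guarantee for a given \texorpdfstring{$q$}{q}}

The next lemma is the main step. It uses the floors in \eqref{eq:charge}, but it does not use the triangle inequality.

\begin{lemma}[Local representation]\label{lem:local}
Let $W$ be the output of Algorithm~\ref{alg:given}. Let $S\subseteq N$ and $T\subseteq C$ satisfy $|T|\ge q$ and $|S|\ge\lambda|T|$. Then there are linked agents $i,j\in S$ with
\[
    d^q(j,W)\le r_i.
\]
\end{lemma}

\begin{proof}
Suppose that there are no such agents. If $S_c\ne\varnothing$, then every $j\in S_c$ is linked to an agent $i$ with $r_i=t_c$, and so $d^q(j,W)>t_c$. All purchased candidates belong to $W$. It follows that
\begin{equation}\label{eq:active}
    \text{every agent of $S_c$ is active up to and including the end of round $t_c$.}
\end{equation}
In particular, each $i\in S$ is active at the end of round $r_i$. Let $P_i$ be the purchased set and $\bar a_i$ her offer at that moment. For $c\in T_i$, define
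\[
    z_{ic}:=\begin{cases}x_{ic}&\text{if }c\in P_i,\\ \bar a_i&\text{if }c\notin P_i.\end{cases}
\]
Lemma~\ref{lem:row}, applied with $t=r_i$ and $X=T_i$, gives
\begin{equation}\label{eq:rows}
    \sum_{c\in T_i}z_{ic}\ge1\qquad(i\in S).
\end{equation}
We now bound the column sum $Z_c:=\sum_{i\in S_c}z_{ic}$ for each $c\in T$. If $S_c=\varnothing$, then $Z_c=0$. Otherwise there are two cases.

\smallskip
\emph{Case 1: $c$ has not been bought by the end of round $t_c$.}
For every $i\in S_c$ we have $r_i\le t_c$, so $z_{ic}=\bar a_i$. By \eqref{eq:active}, agent $i$ is a supporter of $c$ at the end of round $t_c$. By Lemma~\ref{lem:offers}, her offer at that moment is at least $\bar a_i$. All bids are below $\lambda$ when a round ends, so $Z_c<\lambda$.

\smallskip
\emph{Case 2: $c$ is bought in a round $t\le t_c$.}
Let $i\in S_c$. If $r_i\ge t$, then $c\in P_i$ and $z_{ic}=x_{ic}$. If $r_i<t$, then $d(i,c)\le r_i<t$, and by \eqref{eq:active} agent $i$ is a supporter when $c$ is bought. Her floor is her offer at the end of the previous round, which is round $r_i$ or a later one. Hence
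\[
    z_{ic}=\bar a_i\le f_i\le x_{ic}.
\]
Summing over $S_c$ gives $Z_c\le\lambda$.

\smallskip
Case 1 occurs at least once. To see this, take $i\in S$ with the largest $r_i$. She is active at the end of round $r_i$, so some $c\in T_i$ is not in $P_i$, and $t_c=r_i$ for this candidate. Together with \eqref{eq:rows}, we obtain
\[
    |S|\le\sum_{i\in S}\sum_{c\in T_i}z_{ic}=\sum_{c\in T}Z_c<\lambda|T|,
\]
contrary to the assumption on $|S|$.
\end{proof}

The remaining calculation is the one Chen et al.~\cite{chen} used for $q=1$.

\begin{theorem}[Given $q$]\label{thm:given}
For every instance and every $q\le k$, Algorithm~\ref{alg:given} with price $\lambda_H$ returns a committee in the $(1+\sqrt2)$-$q$-core. With price $\lambda_D$, it returns a committee in the Droop $(1+\sqrt2)$-$q$-core.
\end{theorem}

\begin{proof}
Put $\rho:=1+\sqrt2$, so that $2+1/\rho=\rho$. By Observation~\ref{obs:droop}, a violation of either statement gives a $(\rho,q)$-improvement $(S,T)$ with $|S|\ge\lambda|T|$. Let $i,j$ be the linked agents from Lemma~\ref{lem:local}. Since $j$ improves,
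\[
    \rho r_j<d^q(j,W)\le r_i.
\]
By \eqref{eq:lipschitz} and \eqref{eq:linked},
\[
    d^q(i,W)\le d(i,j)+d^q(j,W)\le2r_i+r_j<(2+1/\rho)\,r_i=\rho r_i.
\]
Thus $i$ does not improve by a factor above $\rho$, a contradiction.
\end{proof}

\subsection{The guarantee for all \texorpdfstring{$q$}{q} simultaneously}

In Algorithm~\ref{alg:all}, an agent may spend everything on one candidate, so Lemma~\ref{lem:row} has no analogue. Instead, we use the fact that a candidate she pays for is also fairly close to the agents linked to her.

\begin{theorem}[All $q$]\label{thm:all}
For every instance, Algorithm~\ref{alg:all} with price $\lambda_H$ returns a committee that is in the $3$-$q$-core for all $q\le k$. With price $\lambda_D$, it returns a committee that is in the Droop $3$-$q$-core for all $q\le k$.
\end{theorem}

\begin{proof}
Let $P\subseteq W$ be the final purchased set. Fix $q$ and a $(3,q)$-improvement $(S,T)$ on $W$. We show that $|S|<\lambda|T|$. For $i\in S$, define
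\[
    g_i:=|T_i\setminus P|,\qquad y_i:=1-\sum_{c\in T\cap P}x_{ic}\ge0.
\]
We have $g_i\ge1$, since otherwise $d^q(i,W)\le r_i$. Each purchased candidate costs $\lambda$, so
\begin{equation}\label{eq:bought}
    \sum_{i\in S}(1-y_i)\le\lambda|T\cap P|.
\end{equation}
We divide the rest $y_i$ of each agent's money equally among the $g_i$ candidates in $T_i\setminus P$. We claim that
\begin{equation}\label{eq:column}
    \sum_{i\in S_c}\frac{y_i}{g_i}<\lambda\qquad\text{for every }c\in T\setminus P.
\end{equation}

This is clear if $S_c=\varnothing$. Otherwise put $t:=t_c$, choose $i^*\in S_c$ with $r_{i^*}=t$, and choose $j\in S_c$ with the smallest $g_j$. Let $Q$ be the set of candidates for which some member of $S_c$ has paid a positive amount by the end of round $t$.

Every candidate in $Q\cup(T_j\cap P)$ belongs to $W$ and lies within distance $t$ of a member of $S_c$. By \eqref{eq:linked}, it lies within distance $3t$ of $i^*$. Since $d^q(i^*,W)>3t$, there are at most $q-1$ such candidates. The set $T_j\cap P$ has $q-g_j$ elements and is disjoint from $Q\setminus T$. Therefore
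\[
    |Q\setminus T|\le g_j-1.
\]
Let $b_i$ be the balance of $i$ at the end of round $t$. Candidate $c$ has not been bought, and all of $S_c$ is within distance $t$ of it, so $\sum_{i\in S_c}b_i<\lambda$. For $i\in S_c$ we have $1=b_i+\sum_{w\in Q}x_{iw}$, and hence $y_i\le b_i+\sum_{w\in Q\setminus T}x_{iw}$. It follows that
\[
    \sum_{i\in S_c}y_i<\lambda+\lambda|Q\setminus T|\le\lambda g_j.
\]
Since $g_i\ge g_j$ for all $i\in S_c$, this proves \eqref{eq:column}.

The set $T\setminus P$ is nonempty. Summing \eqref{eq:column} over it gives $\sum_{i\in S}y_i<\lambda|T\setminus P|$. Adding \eqref{eq:bought} yields $|S|<\lambda|T|$. Both statements now follow, the second by Observation~\ref{obs:droop}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

All lower bounds use the Hare quota, so they also apply to the Droop quota.

\subsection{Arbitrary rules}

Let $\varphi:=(1+\sqrt5)/2$. Then $\varphi^2=(3+\sqrt5)/2$ and $\varphi^3=2\varphi+1$.

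\begin{theorem}\label{thm:golden}
There is an instance with $n=k=20$ in which, for every $\alpha<\varphi^2$, no committee is in the $\alpha$-$q$-core for all $q\in\{1,2,10,20\}$.
\end{theorem}

\begin{proof}
Divide the twenty agents into two halves, and divide each half into five pairs. The singletons, the pairs, the halves, and $N$ itself are the \emph{blocks} of levels $0$, $1$, $2$, and $3$, respectively. Each block $B$ of level $\ell$ has $|B|$ candidates of its own. Join each of these candidates to every agent in $B$ by an edge of length $\varphi^\ell$, and let $d$ be the shortest-path metric.

Let $B$ be a block of level $\ell$, let $i\in B$, and let $c$ be a candidate of a block $B'$ of level $\ell'$. We claim that $d(i,c)<\varphi^{\ell+2}$ is possible only if
\begin{equation}\label{eq:near}
    \bigl(i\in B'\text{ and }\ell'\le\ell+1\bigr)\qquad\text{or}\qquad\bigl(B'\subseteq B\text{ and }\ell'\le\ell-2\bigr).
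\end{equation}
A path from $i$ to $c$ ends with an edge of length $\varphi^{\ell'}$ from an agent of $B'$, so $\ell'\le\ell+1$. Suppose that $i\notin B'$. To enter $B'$, the path must first pass through a candidate of level at least $\ell'+1$. Its length is then at least $2\varphi^{\ell'+1}+\varphi^{\ell'}=\varphi^{\ell'+3}$, which forces $\ell'\le\ell-2$. If in addition $B'\not\subseteq B$, then $B'$ is disjoint from $B$. The path must then leave $B$ through a candidate of level at least $\ell+1$, and its length is at least $2\varphi^{\ell+1}>\varphi^{\ell+2}$. This proves the claim.

Now suppose that $W$ is in the $\alpha$-$q$-core for the four values of $q$. A block $B$ of level $\ell$ is entitled to its own $|B|$ candidates, which give each of its members a $|B|$-cost of $\varphi^\ell$. So some member of $B$ has at least $|B|$ committee members within distance $\alpha\varphi^\ell<\varphi^{\ell+2}$. All of these satisfy \eqref{eq:near}.

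Apply this first to $B=N$. For some agent, all twenty committee members satisfy \eqref{eq:near}. Thus $W$ contains no level-$2$ candidate of the half to which she does not belong. Call that half $H_1$ and the other half $H_2$. For $j\in\{1,2\}$, let $s_j$ and $p_j$ count the committee members that belong to singletons and to pairs inside $H_j$. Let $h$ and $w$ count those of levels $2$ and $3$. Then
\[
    s_1+p_1+s_2+p_2+h+w=20.
\]

Next, apply the condition to the singletons in $H_2$. Each agent needs her own candidate or a candidate of her pair. So for each pair, $W$ contains a candidate of the pair or both singleton candidates, and
\begin{equation}\label{eq:lb0}
    p_2+\tfrac12 s_2\ge5.
\end{equation}
For a pair in $H_1$, some member needs two committee members among her one singleton candidate and the two candidates of the pair. Hence
\begin{equation}\label{eq:lb1}
    p_1\ge5,\qquad s_1+p_1\ge10.
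\end{equation}
For each half, some member needs ten committee members. She can count the singleton candidates in her half, the two candidates of her own pair, and the candidates of her half and of $N$. Hence
\begin{equation}\label{eq:lb2}
    s_1+w\ge8,\qquad s_2+h+w\ge8.
\end{equation}
Adding \eqref{eq:lb0} to one half of the sum of the four inequalities in \eqref{eq:lb1} and \eqref{eq:lb2} gives
\[
    s_1+p_1+s_2+p_2+\tfrac12h+w\ge20.5,
\]
a contradiction.
\end{proof}

Since $1+\sqrt2<\varphi^2$, Theorems~\ref{thm:given} and~\ref{thm:golden} show that the optimal factor is strictly smaller when $q$ is given.

\subsection{Comparison-based rules}

\begin{theorem}\label{thm:cmp-all}
For $\alpha<3$, no comparison-based rule always returns a committee that is in both the $\alpha$-$1$-core and the $\alpha$-$2$-core. This holds already on the real line with $n=k=2$.
\end{theorem}

\begin{proof}
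In the running example, the order of the distances is the same for all $s\in(0,1)$. The rule therefore returns the same committee $W$ for all $s$. If $p_i\notin W$ for some $i$, then agent $i$ alone can deviate to $\{p_i\}$ and improve her $1$-cost by a factor of at least $1/s$. This exceeds $\alpha$ for small $s$. If $W=\{p_1,p_2\}$, then both agents can deviate to $\{o,o'\}$ and improve their $2$-costs by a factor of $2+s$. This exceeds $\alpha$ for $s$ close to $1$.
\end{proof}

For the last bound we specify only the agent--candidate distances. A nonnegative function $D$ on $N\times C$ extends to a pseudometric whenever
\begin{equation}\label{eq:quad}
    D(i,c)\le D(i,c')+D(j,c')+D(j,c)\qquad(i,j\in N,\ c,c'\in C).
\end{equation}
Indeed, take shortest paths in the complete bipartite graph with edge lengths $D$. By \eqref{eq:quad}, three consecutive edges can be replaced by one without increasing the length, so each edge is a shortest path.

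\begin{theorem}\label{thm:cmp-given}
Let $q$ be odd and $\alpha<1+\sqrt2$. No comparison-based rule always returns a committee in the $\alpha$-$q$-core, even if it is given $q$.
\end{theorem}

\begin{proof}
We use the two-triangle layout of Chen et al.~\cite{chen} with different distances. A \emph{gadget} has agents $1,2,3$ and locations $L_1,L_2,L_3$, with $q$ candidates at each location. Indices are taken modulo $3$. The instance has two gadgets and $k=3q$, so any two of its six agents are entitled to $q$ candidates.

Assign a rank $R(i,c)$ to each agent--candidate pair. Pairs from different gadgets have rank $7$, and the ranks inside a gadget are shown on the left below. Put $\rho:=1+\sqrt2$, $\sigma:=1/\rho=\rho-2$, and $\mu:=1+2\sigma$. The table on the right defines three functions $D_1,D_2,D_3$ by assigning a value to each rank.
\[
\begin{array}{c|ccc}
 R& L_1&L_2&L_3\\\hline
1&1&6&3\\
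2&4&2&5\\
3&5&3&2
\end{array}
\qquad\qquad
\begin{array}{c|ccccccc}
\text{rank}&1&2&3&4&5&6&7\\\hline
D_1&\sigma&1&1&1&\rho&\rho&3\\
D_2&1&1&1&\rho&\rho&\rho&3\\
D_3&\sigma&\sigma&1&\mu&\mu&\rho&3
\end{array}
\]

We check that each $D_j$ satisfies \eqref{eq:quad}. The inequality is trivial if the two agents or the two locations coincide. If it involves a pair of rank $7$, then it involves at least two, and it holds because $3$ is the largest value. It remains to consider the $2\times2$ submatrices of one gadget. For $D_1$ and $D_2$, any three entries sum to at least $2+\sigma=\rho$, which suffices. For $D_3$, a submatrix contains at most two entries equal to $\sigma$, so any three of its entries sum to at least $\mu$. This covers every entry except the one of rank $6$. In the four submatrices containing that entry, the other three entries sum to $2\sigma+\mu$, $1+\sigma+\mu$, $1+\sigma+\mu$, and $2+\sigma$. Each sum is at least $\rho$.

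The function $3+R$ takes values in $[4,10]$ and so also satisfies \eqref{eq:quad}. Hence, for every $\varepsilon>0$, the function $D_j+\varepsilon(3+R)$ extends to a pseudometric. Each $D_j$ is nondecreasing in the rank, so all these pseudometrics order $N\times C$ exactly as $R$ does. The rule returns the same committee $W$ on all of them.

Since $3q$ is odd, some gadget contains fewer than $3q/2$ committee members. Let $w_1,w_2,w_3$ be their numbers at its three locations. Then $w_j+w_{j+1}<q$ for some $j$. Every agent $i$ of the gadget has $L_i$ as her closest location, followed by $L_{i-1}$, then $L_{i+1}$, and then the other gadget. Consequently,
\[
    d^q(j,W)\ge d(j,L_{j-1}),\qquad d^q(j+1,W)\ge d(j+1,L_{j+2}).
\]
If agents $j$ and $j+1$ deviate to the $q$ candidates at $L_j$, they improve by factors of at least
\[
    \frac{d(j,L_{j-1})}{d(j,L_j)}\qquad\text{and}\qquad\frac{d(j+1,L_{j+2})}{d(j+1,L_j)}.
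\]
The ranks of the numerator and denominator in these fractions are $(3,1)$ and $(5,4)$ for $j=1$, $(4,2)$ and $(5,3)$ for $j=2$, and $(3,2)$ and $(6,3)$ for $j=3$. In each case, both fractions equal $\rho$ under $D_j$. They therefore exceed $\alpha$ under $D_j+\varepsilon(3+R)$ when $\varepsilon$ is small enough.
\end{proof}

\begin{remark}\label{rem:two}
In the same layout, let agent $i$ have distances $1$, $2$, and $4$ to $L_i$, $L_{i-1}$, and $L_{i+1}$, and distance $4$ to the candidates of the other gadget. These distances satisfy \eqref{eq:quad}, and both fractions above equal $2$ for every $j$. This is essentially the instance of~\cite{chen} with $q$ copies of each candidate. It shows that no rule achieves a factor below $2$ for odd $q$.
\end{remark}

\section{Conclusion \& Future Work}

The factor $1+\sqrt2$ of Greedy Capture extends to the $q$-core for every given $q$, in polynomial time and under both quotas. It does not extend to all $q$ simultaneously. For that problem, spatial expanding approvals achieves factor $3$, and no rule achieves less than $(3+\sqrt5)/2$. Among comparison-based rules, the best constants for the two problems are exactly $1+\sqrt2$ and $3$.

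For unrestricted rules, the optimal simultaneous factor lies between $(3+\sqrt5)/2$ and $3$, and we have not determined it. By Theorem~\ref{thm:cmp-all}, a rule that improves on $3$ must use more than the order of the agent--candidate distances. By Theorem~\ref{thm:cmp-given}, the same is true of any rule that improves on $1+\sqrt2$ in the classical case $q=1$. We also do not know whether Theorem~\ref{thm:cmp-given} holds for even $q$.

\end{document}
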